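\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\one{\mathbf{1}}
\def\cW{\mathcal{W}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Definition}[Proposition]{Definition}

\title{Integrate and Fire Neural Networks,\\ Sharp Thresholds and Typical Periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sharpen both parts of a theorem of Catsigeras and Guiraud on networks of $n$ identical leaky integrate and fire neurons. The excitatory networks with threshold $\theta$ and weights at least $m$ all synchronize if and only if $n\ge 2\lceil\theta/m\rceil-1$; earlier bounds were quadratic. For networks with inhibition we give lower bounds on the weights that make the return map eventually piecewise contractive. These bounds are optimal in a range containing the one treated before. Under them, and for weights outside a closed null set, finitely many periodic orbits attract every orbit, stable or not. With no assumption on the signs or sizes of the weights, we prove for almost every network that each asynchronous orbit with negative Lyapunov exponent tends to a limit cycle. On the other hand, an open set of three-neuron networks has a chaotic attractor.
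\end{abstract}

\section{Introduction}

Oscillators that interact through brief pulses are a basic model of neural activity. A standard example is the integrate and fire (IF) network
\begin{equation}\label{model}
\dot V_i=-\gamma(V_i-\beta)+\sum_{j\ne i}H_{ji}\,\delta(t-t_j),\qquad i\in I=\{1,\dots,n\}.
\end{equation}
Here $t_j$ runs over the times at which $V_j$ reaches the threshold $\theta\in(0,\beta)$ and is reset to $0$. The potentials have a floor $\alpha<0$. Positive weights $H_{ji}$ are excitatory and negative ones are inhibitory. \emph{Dale's principle} holds if the weights leaving each neuron have a common sign. Let $m_+,m_->0$ be lower bounds for the moduli of the excitatory and of the inhibitory weights, and put
\[
a=\frac{\beta-\alpha}{\beta-\theta},\qquad b=\frac{\beta}{\beta-\theta},\qquad r_\pm=1+\frac{m_\pm}{\beta-\theta}.
\]

For equal excitatory weights, almost every orbit synchronizes \cite{MS}. For unequal ones, Catsigeras and Guiraud \cite[Theorem 1]{CG} proved that every orbit does so if $n\ge\lceil\theta/m_+\rceil^2$. A bound of the same order for more general cells is given in \cite{C13}. The second part of the theorem of \cite{CG} concerns networks that obey Dale's principle, contain an inhibitory neuron, and satisfy
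\begin{equation}\tag{H3}
a<b(b-1),\qquad r_\pm(r_\pm-1)>a .
\end{equation}
It says that countably many limit cycles attract the \emph{stable} orbits, those which stay away from the discontinuities.

Convergence to periodic orbits has also been studied under dominant inhibition \cite{J,JMT,CRB} and in discrete time \cite{Ce}. Piecewise contractions are asymptotically periodic for generic maps \cite{JL}, and for almost all positions of the discontinuities in the families of \cite{NPR,GP}. These results rest on uniform contraction. The criterion of Gaiv\~ao and Pires \cite{GP} also requires injective branches and a subexponential count of itineraries, and it concerns orbits that avoid the discontinuities. In (\ref{model}) the branches need not be injective, orbits can lie on the discontinuities for open sets of weights, and excitation creates expansion.

We replace (H3) by the following hypothesis.

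\medskip
\noindent{\bf (H3$'$)} One of the following holds:
\begin{itemize}
\item[(i)] $r_+\ge a$;
\item[(ii)] Dale's principle holds, some neuron is inhibitory, and $r_-\ge b$;
\item[(iii)] Dale's principle holds, some neuron is inhibitory, $r_+r_-\ge b$, and $a\le r_-\max\{r_+,\ r_-^2-r_-+1\}$.
\end{itemize}
Case (i) includes all inhibitory networks, however weak, and does not require Dale's principle. Case (iii) includes the networks of \cite{CG}. No case bounds the external current. A short version of our results follows.

\begin{Theorem}\label{main}
Fix $\gamma,\alpha,\beta,\theta$ and $n\ge2$.

\noindent 1) The excitatory networks with weights at least $m_+$ all synchronize globally if and only if $n\ge2\lceil\theta/m_+\rceil-1$.

\noindent 2) Under (H3$'$) the return map is eventually piecewise contractive. If moreover $H$ lies outside a closed set of Lebesgue measure zero, then finitely many periodic orbits attract all the orbits.

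\noindent 3) For almost every $H\in\R^{n(n-1)}$, every asynchronous orbit with negative Lyapunov exponent is attracted by a limit cycle.
\end{Theorem}

Part 1) is contained in Theorem \ref{sync}, and part 2) follows from Theorems \ref{contr} and \ref{all}. Theorem \ref{sharp} shows that the bounds $r_+\ge a$, $r_-\ge b$ and $r_+r_-\ge b$ are optimal for contraction. In particular, if $a\le r_-(r_-^2-r_-+1)$, as is the case under (H3), the exact threshold for the networks with Dale's principle and an inhibitory neuron is
\[
(\beta-\theta+m_+)(\beta-\theta+m_-)\ge\beta(\beta-\theta).
\]

Part 3) is Theorem \ref{async}. An orbit is asynchronous if its neurons eventually fire one at a time and stay off the floor. For such orbits, irregular but linearly stable firing (stable chaos \cite{PT}) is only a transient, even in a network which has expanding regions. Periodicity of all orbits cannot hold without a hypothesis: Theorem \ref{chaos} gives a robust chaotic attractor, which answers the question on chaos raised in the conclusion of \cite{CG}.

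Several ideas are borrowed. Playing the number of itineraries against a sublevel set estimate comes from \cite{GP}, and moving the discontinuities while the branches stay fixed comes from \cite{NPR,GP}. We use Hilbert's projective metric as in \cite{B}; stochastic stability matrices for inhibitory networks appear in \cite{JMT}. We also use a universal code \cite{R} and a closing argument of the type in \cite{K}.

\section{Integrate and fire neural network}

\subsection{Definition of the model}

The model is that of \cite{CG}. Throughout, $n\ge2$ and $H_{ji}\ne0$ for $j\ne i$. Two rules complete (\ref{model}).

\medskip
\noindent{\bf (H1)} A potential which would drop below $\alpha$ is set to $\alpha$.

\noindent{\bf (H2)} A neuron fires as soon as the excitatory pulses it receives bring it to $\theta$, whatever inhibition arrives at that instant. The neurons that fire at one instant do so once and are all reset to $0$.

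\medskip
We use the variables $x_i=(\beta-V_i)/(\beta-\theta)$ and $h_{ji}=-H_{ji}/(\beta-\theta)$. The threshold, the reset value and the floor become $1<b<a$, and $\dot x=-\gamma x$ between spikes. \emph{Inhibitory weights $h_{ji}$ are now positive.} For $k\notin S\subset I$ write
\[
h_{S,k}=\sum_{l\in S}h_{lk}=h^+_{S,k}-h^-_{S,k},\qquad h^\pm_{S,k}=\sum_{l\in S}\max\{\pm h_{lk},0\}.
\]

\subsection{The Poincar\'e return map}

Let $\Sigma$ be the set of $x\in[1,a]^n$ with some coordinate equal to $b$, and let $q=q(x)=\min_ix_i$. The next spike comes after a time $\gamma^{-1}\log q$. The \emph{firing set} $J=J(x)$ is the union of the sets
\[
J_0=\{k: x_k=q\},\qquad J_{t+1}=J_t\cup\{k\notin J_t: x_k/q-h^-_{J_t,k}\le1\}.
\]
The return map $\rho:\Sigma\to\Sigma$ is given by
\[
\rho_k(x)=b\quad(k\in J),\qquad \rho_k(x)=\min\{a,\ x_k/q+h_{J,k}\}\quad(k\notin J).
\]
We call $k\notin J$ a \emph{survivor}. A survivor satisfies
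\begin{equation}\label{surv}
x_k/q>1+h^-_{J,k},\qquad\text{hence}\qquad \rho_k(x)>1+h^+_{J,k}\ \text{ or }\ \rho_k(x)=a .
\end{equation}

The \emph{event} at $x$ is $e=(j,J,F)$. The \emph{leader} $j$ is the least element of $J_0$, and $F$ is the set of survivors with $\rho_k(x)=a$. We have $\rho(x)=M_e(h)x/q$, where $M_e(h)$ is the matrix
\[
(M_ey)_k=by_j\ \ (k\in J),\qquad ay_j\ \ (k\in F),\qquad y_k+h_{J,k}y_j\ \ (k\notin J\cup F).
\]
Since $\rho(x)$ depends only on the ray through $x$, we often use $u=\log x$ in the space $X=\R^n/\R\one$, with the norm $\|u\|=\max_{i,k}|u_i-u_k|$. There the branches of $\rho$ are
\[
\Phi_e(h,u)=\log\big(M_e(h)e^u\big).
\]
Put $d(x,y)=\|\log x-\log y\|$, and let $|\cdot|$ be the supremum norm. On $\Sigma$ we have $d(x,y)\le2|x-y|$. If $J(x)=J(y)$, the two images share a coordinate, so $|\rho x-\rho y|\le a\,d(\rho x,\rho y)$.

\section{Contraction properties of the return map}

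\subsection{Parameters of contraction}

\begin{Definition}\em
A nonempty set $J\subset I$ is \emph{inhibiting} if $h_{J,k}>0$ for all $k\notin J$; in particular $I$ is inhibiting. An orbit is \emph{inhibited} if all but finitely many of its firing sets are inhibiting.
\end{Definition}

An inhibiting set may contain excitatory neurons.

\begin{Lemma}\label{hilbert}
For each network there is $\lambda<1$ such that $d(\rho x,\rho y)\le\lambda d(x,y)$ whenever $J(x)=J(y)$ and this set is inhibiting.
\end{Lemma}

\begin{proof}
Let $v=\log(x/q(x))-\log(y/q(y))$. Then $\min v\le0\le\max v$. For $k\notin J$, the function $t\mapsto\log\min\{a,e^t+h_{J,k}\}$ is nondecreasing on $[0,\log a]$, with slope at most $a/(a+h_{J,k})$. Let $\lambda<1$ bound these finitely many numbers. Every coordinate of $\log\rho x-\log\rho y$ then lies in $[\lambda\min v,\lambda\max v]$.
\end{proof}

Accordingly, we call $\rho$ \emph{eventually piecewise contractive} if every orbit is inhibited.

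\begin{Theorem}\label{contr}
Under (H3$'$) every orbit is inhibited.
\end{Theorem}

\begin{proof}
In case (i), (\ref{surv}) gives $h^-_{J,k}<a-1\le r_+-1$. So a survivor receives no excitation, and $h_{J,k}>0$.

In the other cases, some firing set of the orbit contains an inhibitory neuron. Otherwise the coordinate of such a neuron would decrease by at least $r_+-1$ at every step.

Suppose $r_-\ge b$, and let $J$ contain an inhibitory neuron. By (\ref{surv}) its survivors land above $b$, so the next firing set contains $J$. Thus the firing sets increase to a constant set $J$, and $q=b$. A survivor with $h_{J,k}\le0$ would then have its coordinate divided by at least $b$ at every step, which is impossible.

It remains to treat (iii) with $r_-<b$. Let $J$ contain an inhibitory neuron. Let $x$ be the state just after $J$ fires, and let $J'=J(x)$. By (\ref{surv}), $q(x)>r_-$. If $J'$ has no excitatory neuron, it is inhibiting. Otherwise each survivor of $J'$ satisfies $x_k/q>r_+$. Since $b/q<r_+$, this forces $J\subset J'$. In both cases $J'$ contains an inhibitory neuron. So from now on all firing sets contain one, and $q>r_-$ at every step.

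Now take two later consecutive firing sets $J,J'$, where $J'$ contains an excitatory neuron, and let $k\notin J'$. Then $r_+<x_k/q<a/r_-$, so (iii) gives $a/r_-\le r_-^2-r_-+1$. Put $t=h^+_{J',k}\ge r_--1$. As $k$ also survived $J\subset J'$,
\[
x_k\le a/r_-+h^+_{J,k}\le r_-^2-r_-+1+t\le r_-(1+t).
\]
By (\ref{surv}), $h^-_{J',k}<x_k/q-1<t$. Thus $h_{J',k}>0$.
\end{proof}

\subsection{Expansion below the thresholds}

Call a point of period $p$ \emph{expanding} if it is interior to a segment whose points share its first $p$ firing sets, and $\rho^p$ maps this segment into its own line with derivative of modulus greater than $1$ at the point. Such a point rules out eventual contraction, for $d$ or for any norm.

\begin{Theorem}\label{sharp}
In each of the following cases there is a network which respects the bounds $m_\pm$ and has an expanding periodic point.

\noindent 1) $r_+r_-<b$. The network has two excitatory neurons and one inhibitory neuron.

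\noindent 2) $r_+<a$, with $r_-$ arbitrary. The network has three neurons and violates Dale's principle.

\noindent 3) $r_-<b$, with $r_+$ arbitrary and $a$ large enough. The network has one excitatory neuron and four inhibitory neurons.
\end{Theorem}

\begin{proof}
Put $\iota=r_--1$.

1) Take $q$ slightly above $r_-$ and $q'$ slightly above $1$. Set
\[
h_{12}=q'-b/q,\quad h_{13}=1-r_+,\quad h_{21}=q-\iota-b/q',\quad h_{23}=-a,\quad h_{31}=h_{32}=\iota .
\]
In the limit, $-h_{12}$ and $-h_{21}$ tend to $b/r_--1$ and $b-1$. Both exceed $r_+-1$, so the bounds hold.

From $(q,b,b)$ neuron $1$ fires alone, giving $(b,q',x_3)$ with $x_3>q'$. Then $2$ fires and makes $3$ fire. Neuron $1$ survives because $b/q'+h_{21}=q-\iota>1$, and the state returns to $(q,b,b)$. All the inequalities used are strict. With the weights fixed, the derivative of this return in $q$ is $(b/qq')^2>1$.

2) Use indices modulo $3$. Set $h_{j,j+1}=-g$ and $h_{j,j-1}=\max\{a,\iota\}$, where $r_+-1\le g<a-1$. For $g$ close to $a-1$, the positive solution of $q=a/q-g$ lies in $(1,b)$. Near that solution $\rho(q,a,b)=(b,a/q-g,a)$, a cyclic shift of a state of the same form. The derivative has modulus $a/q^2=1+g/q>1$.

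3) See Appendix \ref{deep}.
\end{proof}

For example, suppose $a\le\sqrt b\,(b-\sqrt b+1)$. For networks with Dale's principle and an inhibitory neuron, the least common lower bound on the $|H_{ji}|$ which guarantees eventual contraction is then exactly $\sqrt{\beta(\beta-\theta)}-(\beta-\theta)$. By 3), the condition on the floor in (iii) cannot be deleted.

\section{Synchronization}

A network \emph{synchronizes globally} if every orbit has a firing set equal to $I$; from then on all potentials coincide. We allow a different lower bound $m_j>0$ for each neuron, and write $m(S)=\sum_{j\in S}m_j$.

\begin{Theorem}\label{sync}
The following are equivalent.

\noindent 1) Every network with $H_{ji}\ge m_j$ for all $j\ne i$ synchronizes globally.

\noindent 2) No set $S\subset I$ satisfies both $m(S)<\theta$ and $m(I\setminus S)<\theta$.

\noindent In that case every orbit is synchronized by the time $\gamma^{-1}\log a$. If all $m_j$ equal $m$, then 2) reads $n\ge2\lceil\theta/m\rceil-1$.
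\end{Theorem}

\begin{proof}
Assume 2). Each firing raises every survivor by at least $\min_j m_j$, and the potentials increase between firings. So all potentials are nonnegative after finitely many firings, at some time $t_1\le\gamma^{-1}\log(a/b)$. They remain nonnegative afterwards.

Let $J^1,J^2,\dots$ be the subsequent firing sets, and let $k$ be the least index with $m(J^1)+\dots+m(J^k)\ge\theta$. Put $S=J^1\cup\dots\cup J^{k-1}$. Then $m(S)<\theta$, so $m(I\setminus S)\ge\theta$.

A neuron outside $S\cup J^k$ would have received at least $\theta$ since $t_1$ without firing, which is impossible. Hence $J^k\supset I\setminus S$ and $m(J^k)\ge\theta$. Then $J^k$ has no survivor, that is, $J^k=I$. The neurons of $I\setminus S\ne\emptyset$ have not fired between $t_1$ and this event. So it occurs by the time $t_1+\gamma^{-1}\log b$.

For the converse we adapt the period two orbit of \cite[Section 4]{CG}. If 2) fails, then $I$ splits into nonempty sets $S,S'$ with $G=\max\{m(S),m(S')\}<\theta$. Set $H_{ji}=Gm_j/m(S)$ for $j\in S$, and $H_{ji}=Gm_j/m(S')$ for $j\in S'$. Then $g=G/(\beta-\theta)<b-1$, so $q=b/q-g$ has a solution in $(1,b)$. The state equal to $q$ on $S$ and to $b$ on $S'$ has firing sets $S,S',S,S',\dots$.
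\end{proof}

\section{Asymptotic dynamics}

\subsection{The stable orbits}

We first extend the conclusion of \cite{CG} to (H3$'$). Let $K\subset\Sigma$ be compact with $\rho(K)\subset K$. A point $x\in K$ is \emph{stable} if for each $\varepsilon>0$ there is $\delta>0$ with the following property: if $p\ge0$, $y\in K$ and $|y-\rho^px|<\delta$, then $|\rho^ky-\rho^{k+p}x|<\varepsilon$ for all $k\ge1$. A \emph{limit cycle} is a periodic orbit that attracts a neighbourhood of itself in $K$. Outside this subsection, $K=\Sigma$.

\begin{Proposition}
Assume (H3$'$), and that no sum of inhibitory weights $H_{ji}$ onto one neuron equals $-\theta$. Then countably many limit cycles attract all the stable points.
\end{Proposition}

The proof in \cite{CG} makes the same proviso for single weights.

\begin{proof}
We claim that there is $\varepsilon>0$ such that $|x-y|<\varepsilon$ and $|\rho x-\rho y|<\varepsilon$ imply $J(x)=J(y)$. Otherwise there are sequences with $x^m-y^m\to0$ and $\rho x^m-\rho y^m\to0$, along which the sets $J_t$ of $x^m$ and the set $J'=J(y^m)$ are constant, and $J(x^m)\not\subset J'$. Take the least $t$ for which there is $k\in J_t\setminus J'$, and put $J_{-1}=\emptyset$. Then
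\[
x^m_k/q(x^m)\le1+h^-_{J_{t-1},k}\le1+h^-_{J',k}<y^m_k/q(y^m).
\]
Hence $\rho_k(y^m)\to\min\{a,1+h^+_{J',k}\}$. By the proviso this differs from $b=\rho_k(x^m)$, a contradiction.

Let $x$ be stable and take $\delta\le\varepsilon$ as in the definition. A point of $K$ within $\delta$ of $\rho^px$ has the same firing sets as $\rho^px$ forever. By compactness, $|\rho^px-\rho^{p+l}x|<\delta$ for some $l\ge1$ and some $p$ beyond the last firing set that is not inhibiting. So the firing sets have period $l$ from time $p$ on, and by Lemma \ref{hilbert} the points $\rho^{p+kl}x$ converge to some $z\in K$. The points of $K$ within $\delta/2$ of $z$ have these same firing sets. Thus $\rho^lz=z$, and these points are attracted by the orbit of $z$. The same holds at each point of this orbit. By Lemma \ref{hilbert}, such a cycle is determined by its periodic sequence of firing sets.
\end{proof}

\subsection{All the inhibited orbits}

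\begin{Theorem}\label{all}
There is a closed null set $Z\subset\R^{n(n-1)}$ such that, for $h\notin Z$, finitely many periodic orbits attract all the inhibited orbits, exponentially fast.
\end{Theorem}

Let $\Omega$ be the complement of the hyperplanes $h_{S,k}=0$, where $S\neq\emptyset$ and $k\notin S$. On each component of $\Omega$, the signs of the weights and the family of inhibiting sets are constant. There the event at $x$ is determined by the signs ($-$, $0$ or $+$) of the \emph{tests}
\[
\Lambda(h,x)=x_k/x_l+h_{S,k}-\zeta,\qquad k\ne l,\quad k\notin S,\quad\zeta\in\{1,a\},
\]
where $\zeta=1$ if $S=\emptyset$. A test is \emph{trivial after} $(j,J,F)$ if $S=\emptyset$ and $k,l\in J\cup F$. Its value just after that event depends on the event alone. Trivial tests account for the orbits that lie persistently on discontinuities.

For an open set $U$, let $\cW_N(U)$ be the set of words $w=e_1\dots e_N$ of events with inhibiting firing sets which begin some orbit for some $h\in U$. Let $\cW_N(h)$ be the intersection of the $\cW_N(U)$ over all $U\ni h$. These finite sets of words are closed under taking subwords. So the limit
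\[
\tau(h)=\lim_{N\to\infty}N^{-1}\log\max\{1,\#\cW_N(h)\}
\]
exists. It is at most $\log E$, where $E$ is the number of possible events.

\begin{Lemma}\label{analytic}
Each $h_0\in\Omega$ has a neighbourhood $U$, with constants $C,\eta>0$ and $\lambda<1$, such that the following holds. For each $w\in\cW_N(U)$ and each test $\Lambda$ that is not trivial after $e_N$, there is a continuous function $f_{w,\Lambda}$ on $U$ such that:

\noindent 1) $|\Lambda(h,\rho^Nx)-f_{w,\Lambda}(h)|\le C\lambda^N$ whenever $h\in U$ and the orbit of $x$ for $h$ begins with $w$;

\noindent 2) $\mathrm{Leb}\{h\in U:|f_{w,\Lambda}(h)|\le t\}\le Ct^\eta$ for all $t>0$.
\end{Lemma}

The proof is in Appendix \ref{appan}.

\begin{proof}[Proof of Theorem \ref{all}]
We work in $U$ and write $\lambda^\eta=e^{-4\sigma}$. Call $w\in\cW_N(U)$ \emph{critical at} $h$ if $|f_{w,\Lambda}(h)|\le2C\lambda^N$ for some $\Lambda$. Suppose $w$ is not critical at $h$. By 1), the signs of all tests after $w$ are then the same for all orbits beginning with $w$ and all parameters near $h$. So $w$ has at most one extension in $\cW_{N+1}(h)$.

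{\bf Step 1.} Let $t\ge0$ and $\tau(h_1)\le t$. Choose $L$ with $\#\cW_L(h_1)\le e^{(t+\sigma)L}$, and a neighbourhood $U'\subset U$ of $h_1$ with $\cW_L(U')=\cW_L(h_1)$. Cutting words into blocks of length $L$ gives $\#\cW_N(U')=O(e^{(t+\sigma)N})$.

Let $c_N(h)$ be the number of words of $\cW_N(U')$ that are critical at $h$. By 2), $\int_{U'}c_N=O(e^{(t-3\sigma)N})$. By the Borel--Cantelli lemma, almost every $h\in U'$ satisfies
\begin{equation}\label{crit}
c_N(h)\le e^{(t-2\sigma)N}\quad\text{for all large }N.
\end{equation}
Since $\#\cW_{N+1}(h)\le\#\cW_N(h)+Ec_N(h)$, it follows that $\tau(h)\le\max\{0,t-2\sigma\}$.

{\bf Step 2.} Countably many such sets $U'$ cover $\{\tau\le t\}$. So almost every point with $\tau\le t$ has $\tau\le\max\{0,t-2\sigma\}$. Starting from $t=\log E$ and repeating finitely often, we get $\tau=0$ almost everywhere.

Now (\ref{crit}) with $t=0$ shows that almost every $h\in U$ has the following property: for some $N$ and some neighbourhood $U'\subset U$ of $h$, no word of $\cW_N(U')$ is critical at $h$. This property is open. Let $Z$ be the complement of the union of these open sets, as $h_0$ ranges over $\Omega$.

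{\bf Step 3.} Let $h\notin Z$. Along an inhibited orbit, any $N$ consecutive late events determine the next one. So the events are eventually periodic, and there are only finitely many possible periodic words.

If $p$ is the period, Lemma \ref{hilbert} shows that $\rho^{m+kp}x$ converges exponentially to some $z_m$ as $k\to\infty$. Along this sequence the nontrivial tests have modulus at least $C\lambda^N$, by 1), and the trivial ones are constant. So $z_m$ has the same event as $\rho^{m+kp}x$ for large $k$, and $\rho z_m=z_{m+1}$. The $z_m$ therefore form a periodic orbit. By Lemma \ref{hilbert}, it is determined by the periodic word.
\end{proof}

\subsection{Networks with arbitrary interactions}

We now assume nothing about the signs or sizes of the weights. Write $\Phi_j$ for the branch of the event $(j,\{j\},\emptyset)$.

\begin{Definition}\em
An orbit is \emph{asynchronous} if, after discarding a finite initial part, its events have the form $(j_m,\{j_m\},\emptyset)$. Let $u_m=\log\rho^mx$, and let $D^L_m$ be the derivative of $\Phi_{j_{m+L-1}}\circ\dots\circ\Phi_{j_m}$ on $X$ at $u_m$. The \emph{Lyapunov exponent} of the orbit is
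\[
\chi=\inf_{L\ge1}\ \liminf_{N\to\infty}\ \frac1{LN}\sum_{m<N}\log\|D^L_m\| .
\]
\end{Definition}

At typical points of an ergodic invariant measure, $\chi$ is the usual maximal exponent. The condition $\chi<0$ does not restrict how closely the orbit approaches the discontinuities.

\begin{Theorem}\label{async}
For almost every $h\in\R^{n(n-1)}$, every asynchronous orbit with $\chi<0$ is attracted by a limit cycle.
\end{Theorem}

\begin{proof}
Call \emph{margins for} $j$ at $u$ the numbers
\[
u_k-u_j,\qquad \log(e^{u_k-u_j}+h_{jk}),\qquad \log a-\log(e^{u_k-u_j}+h_{jk})\qquad(k\ne j).
\]
The event is $(j,\{j\},\emptyset)$ exactly when they are all defined and positive. The set $X_j\subset X$ where they are nonnegative is compact. Near it the margins are smooth and $\Phi_j$ is a local diffeomorphism.

{\bf Step 1: moving the discontinuities.} For $\kappa\in X$ put $h^\kappa_{jk}=e^{\kappa_k-\kappa_j}h_{jk}$. The matrices of $\Phi_j$ for $h$ and for $h^\kappa$ are conjugate by $\mathrm{diag}(e^\kappa)$, so
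\begin{equation}\label{conj}
\Phi_j(h^\kappa,z+\kappa)=\Phi_j(h,z)+\kappa .
\end{equation}
Each margin at $(h^\kappa,z+\kappa)$ equals the corresponding margin at $(h,z)$ plus $\pm(\kappa_k-\kappa_j)$. Every network is $h^\kappa$ for a unique pair $(h,\kappa)$ with $|h_{1k}|=1$ for all $k\neq1$, and these are smooth coordinates. By Fubini's theorem it suffices to fix $h$ and prove the statement for almost every $\kappa$; the condition (\ref{good}) below is Borel in $(h,\kappa)$.

{\bf Step 2: a universal measure.} Let $\nu=\sum_{i\ge1}2^{-i}\nu_i$, where $\nu_i$ runs over the Markov measures on $I^\N$ of all finite orders, with positive rational transition probabilities and uniform initial law. Write $[\omega]_N$ for the cylinder given by $\omega_0\dots\omega_N$.

Let $\mu$ be an ergodic shift-invariant measure. By the Shannon--McMillan--Breiman theorem, $-N^{-1}\log\mu[\omega]_N$ tends almost surely to the entropy of $\mu$. By the ergodic theorem, $-N^{-1}\log\nu_i[\omega]_N$ tends almost surely to a constant. This constant is as close to the entropy as we wish if $\nu_i$ approximates the conditional probabilities of $\mu$ of high order. Hence
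\begin{equation}\label{univ}
\limsup_{N\to\infty}\frac1N\log\frac{\mu[\omega]_N}{\nu[\omega]_N}\le0\qquad\text{for $\mu$-almost every }\omega .
\end{equation}

{\bf Step 3: the exceptional set.} Fix a countable dense set $Q\subset X$. For $z\in Q$ and rational $\delta>0$, let $S_N=S_N(z,\delta,\kappa)$ be the set of $\omega\in I^\N$ with the following property. For the network $h^\kappa$, the point $\Phi_{\omega_{N-1}}\circ\dots\circ\Phi_{\omega_0}(z+\kappa)$ is defined and has a margin for $\omega_N$ of modulus at most $e^{-\delta N}$.

By Step 1, for fixed $\omega$ each of these margins is a constant plus $\pm(\kappa_k-\kappa_{\omega_N})$. So $\int\nu(S_N)\,d\kappa=O(e^{-\delta N})$ over any bounded set of $\kappa$. Therefore almost every $\kappa$ satisfies
\begin{equation}\label{good}
\sum_Ne^{\delta N/2}\,\nu\big(S_N(z,\delta,\kappa)\big)<\infty\qquad\text{for all }z\text{ and }\delta .
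\end{equation}

Fix such a $\kappa$, and let $\mu$ be any ergodic measure. The set $S_N$ is a union of cylinders $[\omega]_N$. Those with $\mu[\omega]_N\le e^{\delta N/2}\nu[\omega]_N$ have total $\mu$-measure at most $e^{\delta N/2}\nu(S_N)$. By (\ref{univ}), (\ref{good}) and the Borel--Cantelli lemma,
\begin{equation}\label{slow}
\mu\text{-almost every }\omega\text{ lies in only finitely many }S_N,\text{ for all }z\text{ and }\delta .
\end{equation}

{\bf Step 4: closing.} For the network $h^\kappa$, let $Y$ be the compact space of sequences $(j_m,u_m)_{m\ge0}$ with $u_m\in X_{j_m}$ and $u_{m+1}=\Phi_{j_m}(u_m)$. An asynchronous orbit with $\chi<0$ gives a point of $Y$. For some $L$, a limit of its empirical measures gives a negative integral to the continuous function $\log\|D_0^L\|$. So does an ergodic component $\mu$, which we may take supported on limit points of the orbit.

Apply the ergodic theorem to the $L$-th power of the shift. On a set of positive $\mu$-measure, the averages of $\log\|D^L_{mL}\|$ converge to a negative limit. Choose a point $(j_m,u_m)$ of this set which lies in the support of $\mu$, is recurrent, and satisfies (\ref{slow}). By Poincar\'e recurrence we may also require that if one of its margins vanishes at some time, then one vanishes at infinitely many times.

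Put $\Psi_N=\Phi_{j_{N-1}}\circ\dots\circ\Phi_{j_0}$. The logarithms of the norms of the derivatives of the compositions of $L$ branches are uniformly continuous near the compact sets involved. Induction over blocks of length $L$ therefore gives a closed ball $B$ about $u_0$, a rational $\delta>0$ and a constant $C$ such that every $\Psi_N$ is defined and $Ce^{-2\delta N}$-Lipschitz on $B$.

Take $z\in Q$ with $z+\kappa\in B$. By (\ref{slow}), for large $N$ all margins for $j_N$ at $\Psi_N(z+\kappa)$ have modulus greater than $e^{-\delta N}$. The set $\Psi_N(B)$ has diameter $O(e^{-2\delta N})$ and contains $u_N\in X_{j_N}$. Hence these margins are positive on all of $\Psi_N(B)$, for large $N$. By the choice of the point, the margins at $u_N$ are then positive for every $N$. After shrinking $B$, they are positive on $\Psi_N(B)$ for every $N$. So $\rho^N$ is given by $\Psi_N$ on $B$.

By recurrence, for some large $p$ the map $\Psi_p$ contracts $B$ into its interior. Its fixed point gives a periodic orbit with positive margins which attracts $B$, and so is a limit cycle. The original orbit enters $B$, because $u_0$ is one of its limit points.
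\end{proof}

\subsection{Non-periodic dynamics}

The next two results show what can happen without (H3$'$).

\begin{Theorem}\label{chaos}
For all $\alpha,\beta,\theta$ there is a nonempty open set of networks, with two excitatory neurons and one inhibitory neuron, that have the following property. An open set of states is mapped into a segment, and the first return map to this segment is uniformly expanding with two increasing smooth branches. In particular, a set of states of positive Lebesgue measure is attracted by no periodic orbit.
\end{Theorem}

\begin{proof}
Take $g>0$ so small that the positive solution of $q_*=b/q_*-g$ satisfies $q_*>1$ and $\sigma:=(b/q_*^2)^2<2$. Note that $\sigma>1$. Put $p_*=b/q_*$. For $\xi$ near $p_*$ and small $\eta>0$, set
\[
h_{12}=h_{21}=-g,\quad h_{13}=1-\xi,\quad h_{23}=-a,\quad h_{31}=h_{32}=\eta .
\]
Start from $(b/p,b,b)$ with $p$ near $p_*$. If $p\le\xi$, the firing sets are $\{1,3\},\{2,3\}$. If $p>\xi$, they are $\{1\},\{3\},\{2,3\}$. The resulting state is $(b/T_-(p),b,b)$ or $(b/T_+(p),b,b)$ respectively, where, with $v=1+p-\xi$,
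\[
\frac b{T_-(p)}=\frac{b}{p-g+\eta}-g+\eta,\qquad
\frac b{T_+(p)}=\frac{b+\eta v}{p-g+\eta v}-g+\eta .
\]

At $\eta=0$ the two maps coincide and fix $p_*$ with derivative $\sigma$. Since $\sigma\ne1$, the implicit function theorem gives $\xi=\xi(\eta)\to p_*$ with $T_-(\xi)+T_+(\xi)=2\xi$. The jump $\Delta=T_-(\xi)-T_+(\xi)$ is positive and tends to $0$ with $\eta$. Near $p_*$ the slopes lie in some fixed interval $[\sigma_1,\sigma_2]\subset(1,2)$.

Choose $\ell$ with $\Delta/2<\ell<\Delta/(2\sigma_2-2)$. Then $T_-$ maps $[\xi-\ell,\xi]$ into $[\xi+\Delta/2-\sigma_2\ell,\ \xi+\Delta/2]$, which lies in the interior of $A=[\xi-\ell,\xi+\ell]$. The same holds symmetrically for $T_+$. All these conditions persist under small changes of the six weights.

Near $(b,q_*,b)$ the firing set is $\{2,3\}$ and $\rho(x)=(b/p,b,b)$, where $p$ is a function of $x_1/x_2$ with nonzero derivative whose range contains $A$. This gives the open set of states. By \cite{LY}, a piecewise $C^2$ interval map with slopes bounded below by a constant greater than $1$ has an absolutely continuous invariant probability. Its typical points are recurrent and not periodic, so no periodic orbit attracts them.
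\end{proof}

\begin{Proposition}
There are three-neuron networks with arbitrarily small weights in which some stable points are attracted by no periodic orbit.
\end{Proposition}

\begin{proof}
Let $q=b^{1/3}$ and $c=1+2\cos\phi$, where $\phi$ is near $2\pi/3$ and $\phi/\pi$ is irrational. With indices modulo $3$, set $h_{j,j+1}=qc$ and $h_{j,j+2}=-q^2c$. For small $c$, the state $(q,q^2(1-c),b)$ has positive margins for neuron $1$. Near it $\rho$ is, up to a cyclic shift, the projective action of
\[
y\mapsto(y_2+qcy_1,\ y_3-q^2cy_1,\ by_1).
\]
This state is an eigenvector with eigenvalue $q$, and the characteristic polynomial is $(z-q)(z^2-2qz\cos\phi+q^2)$. So in a suitable chart the map is the rotation by $\phi$. The nearby points are stable, and their orbits are dense in unions of closed curves.
\end{proof}

\section{Conclusion}

The number of neurons needed for global synchronization is now known exactly. The coupling needed for eventual contraction is known exactly in three settings: without Dale's principle, with Dale's principle and $a\le r_-(r_-^2-r_-+1)$, and with Dale's principle uniformly in the floor. In the contractive regime, typical networks have finitely many periodic orbits which attract every initial state.

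Three points remain open. We have not determined the threshold for contraction at intermediate depths of the floor. Theorem \ref{sharp} concerns contraction, and does not assert that periodicity fails immediately below the thresholds. Finally, one would like Theorem \ref{async} for all orbits with negative exponent. We have proved typical periodicity for the inhibited orbits and for the asynchronous ones with $\chi<0$. In the remaining case, simultaneous firings or contacts with the floor break the identity (\ref{conj}), and net excitation prevents the continuation used in Appendix \ref{appan}.

\section{Appendix: Technical proofs}

\subsection{Proof of Theorem \ref{sharp}, part 3)}\label{deep}

The inhibitory neurons are $1,2,1',2'$ and the excitatory neuron is $0$. Fix $q$ and $\delta$ with $r_-<q<q+\delta<b$. With $\iota=r_--1$, set
\begin{gather*}
h_{12}=h_{10}=h_{20}=h_{21'}=h_{22'}=\iota,\qquad h_{11'}=h_{12'}=h_{21}=a,\\
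h_{01}=-g,\qquad h_{02}=\delta-g .
\end{gather*}
The remaining weights are obtained by exchanging primed and unprimed neurons. Start from $(x_1,x_2,x_0,x_{1'},x_{2'})=(q,q+\delta,b,a,b)$. Note that $b/r_-+\iota<b$.

First $1$ fires alone. It sends $1',2'$ to the floor and leaves $x_2=q_2:=r_-+\delta/q$, which is smaller than $x_0=b/q+\iota<b$.

Next $2$ fires alone. It sends $1$ to the floor and leaves $x_0=q_3:=(b/q+\iota)/q_2+\iota<b$. It also leaves $x_{1'}=x_{2'}=a/q_2+\iota$, which lies in $(b,a)$ for large $a$.

Then $0$ is the leader. Put
\[
T(q)=\frac{a+\iota q_2}{q_2q_3}-g+\iota ,
\]
and choose $g$ so that $T(q)=q$ at the fixed value of $q$. Then $g\to\infty$ with $a$. So for large $a$ the bound $m_+$ holds and $0$ makes $2$ fire. The neurons $1',2',1$ survive, since excitation leaves each of them at $q-\iota>1$ or above.

The new state is $(x_{1'},x_{2'},x_0,x_1,x_2)=(T(q),T(q)+\delta,b,a,b)$. With the weights fixed, this formula holds for all nearby $q$. Since $q_2q_3=(b+\iota\delta)/q+\iota(1+r_-)$ has negative derivative in $q$ and does not depend on $a$, we have $T'(q)\to\infty$ as $a\to\infty$. We obtain an expanding point of period $6$. \qed

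\subsection{Proof of Lemma \ref{analytic}}\label{appan}

Let $B\subset\Omega$ be a closed ball about $h_0$. Choose $c\in(0,b-1]$ with $c\le h_{J,k}$ for all $h\in B$, all inhibiting $J$ and all $k\notin J$. For events with inhibiting firing sets, $M_e(h)$ is nonnegative and all entries of its leader's column are at least $c$. After such an event, $q\ge1+c$.

Let $w=e_1\dots e_N$, with leaders $j_m$, be realized by a state $x_w$ for a parameter $h_w\in B$. For any $h$ put
\[
y^0=x_w,\qquad y^m=M_{e_m}(h)y^{m-1},\qquad s_m=y^{m-1}_{j_m},\qquad f_{w,\Lambda}(h)=\Lambda(h,y^N).
\]
No constant below depends on $w$, $x_w$ or $h_w$.

{\bf Step 1: $f_{w,\Lambda}$ is not small somewhere.} If the test has $S=\emptyset$, one of its two indices lies outside the set $J\cup F$ of $e_N$; call it $i$. If $S\neq\emptyset$, let $i$ be arbitrary. Fix $t_0\ge a+1$ greater than all coordinates of all points of $B$, and put $t_1=a+nt_0b/(b-1)$. Define $h^*$ by $h^*_{li}=2t_1$ and $h^*_{lk}=t_0$ for $k\ne i$.

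If $S\ne\emptyset$, then $f_{w,\Lambda}(h^*)\ge t_0-a\ge1$. Suppose $S=\emptyset$. At $h^*$ we have $s_{m+1}\ge bs_m$ and $s_1\ge1$. Hence $y^N_k\le a+nt_0\sum_ms_m\le t_1s_N$ for $k\ne i$, while $y^N_i\ge2t_1s_N$. In all cases $|f_{w,\Lambda}(h^*)|\ge1/2$.

Fix a cube $\Pi=[0,\Theta]^{n(n-1)}$ so large that $h^*\in h+\Pi$ for all $h\in B$ and all $i$.

{\bf Step 2: bounds on $h_w+\Pi$.} Write $\bar y^m,\bar s_m$ for the values at $h_w$. Then $\bar y^m=\bar s_m\rho^m(x_w)\le a\bar s_m\one$ and $\bar s_{m+1}\ge(1+c)\bar s_m$. For $h\in h_w+\Pi$ we have $M_e(h)\ge M_e(h_w)\ge0$ entrywise, and
\[
y^m\ge cs_m\one\ge\frac{cs_m}{a\bar s_m}\,\bar y^m .
\]
Applying the later matrices gives $s_l\ge(c/a)(1+c)^{l-m}s_m$ for $l\ge m$. Each coordinate of $y^l$ is at most a constant times $s_1+\dots+s_l$, hence at most a constant times $s_l$. It is also at least $cs_l$. So $\|\log y^l\|\le R$ for a constant $R$, which we take at least $3\log a$.

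{\bf Step 3: contraction.} For $h\in B+\Pi$ and $u\in X$, the derivative $D_u\Phi_e$ is a stochastic matrix, so $\Phi_e$ does not expand distances. If $\|u\|\le R$, the entries of its leader's column are at least some $\delta>0$. Its norm on $X$, and on the complexification of $X$, is then at most $1-\delta$. By compactness there are $\varepsilon_1,L>0$ and $\lambda\in(1-\delta,1)$ such that $\Phi_e$ is holomorphic, with $\|D_u\Phi_e\|\le\lambda$ and $\|D_h\Phi_e\|\le L$, at the complex points within $\varepsilon_1$ of this compact set.

Suppose that $h\in B$ and that the orbit of $x$ for $h$ begins with $w$. Then $\|\log\rho^mx\|\le\log a$, and $\log y^m$ stays within $2\log a$ of $\log\rho^mx$. Both points remain in the convex set $\|u\|\le R$, so their distance is at most $2\lambda^m\log a$. This proves 1).

{\bf Step 4: the sublevel sets.} Put $\varepsilon_2=\varepsilon_1\min\{1,(1-\lambda)/L\}$. Let $h$ be complex and within $\varepsilon_2$ of some $h'\in h_w+\Pi$. By induction on $m$, $\|\log y^m(h)-\log y^m(h')\|\le\varepsilon_1$. So $f_{w,\Lambda}$ is holomorphic and uniformly bounded on the $\varepsilon_2$-neighbourhood of $h_w+\Pi$.

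Let $U\subset B$ be an open ball about $h_0$ of radius at most $\varepsilon_2/4$, and choose $h_w\in U$ for each $w\in\cW_N(U)$. All the $f_{w,\Lambda}$ are then holomorphic and uniformly bounded on the connected $\varepsilon_2/2$-neighbourhood of $h_0+\Pi$. This neighbourhood contains $\overline U$ and the finitely many points $h^*$. By Montel's theorem the closure $\mathcal F$ of this family is compact, and by Step 1 it does not contain the zero function.

For $f\in\mathcal F$ and $h\in\overline U$, some real directional derivative of some order $k\ge0$ is nonzero at $h$. It stays bounded away from zero for nearby $f$ and $h$. If $k=0$, small sublevel sets are locally empty. If $k\ge1$, we use van der Corput's sublevel estimate (see \cite{CCW}): a real function with $|f^{(k)}|\ge\varepsilon$ on an interval satisfies $\mathrm{Leb}\{|f|\le t\}\le C_k(t/\varepsilon)^{1/k}$ there. Fubini's theorem and a finite cover of $\mathcal F\times\overline U$ give 2). \qed

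\end{document}
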